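\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\bf Exploration, Confirmation, and Replication with Many Teams: Sharp Significance Levels for Cross-Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two team cross-screening lets investigators explore, confirm and replicate within one study, provided that each team tests at level $\alpha/2$. With $K$ subgroups the same argument leaves $\alpha/K$ for each, and the best use of more than two teams was left open. We show that the level can rise as teams are added. When each of $K$ teams explores one subgroup, their plans can be unified so that a test is run at $(K-1)\alpha/K$ times the average weight the other teams give it. For $K\ge3$, a second rule runs an agreed plan at the full level $\alpha$. Both rules control the family-wise error rate in finite samples, however the teams explore. For any assignment of subgroups to teams, the best attainable levels are governed by a matching number $\nu$ and its fractional version. For a class containing the original designs, the largest level for an agreed testing order is exactly $\{1-(1-2\alpha)^{1/\nu}\}/2$. Finally, when each team explores one subgroup, selected $1-q$ confidence intervals have worst-case false coverage rate exactly $(Kq-q^K)/(K-1)$.
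\end{abstract}

\noindent{\it Keywords: False Coverage Rate, Multiple Testing, Replicability, Sample Splitting.}

\section{Introduction}

\subsection{The Cost of Exploration in Cross-Screening}

An effect found in an observational study is more credible if it recurs in subgroups that came to be treated for different reasons \citep{rosenbaum}. \citet{roy} showed how to look for such effects when there is one data set and some hypotheses will only be thought of after seeing it. Two teams each explore one subgroup and write a testing plan for the other. If each plan has family-wise error rate (FWER) at most $\alpha/2$, then the probability of a false global null finding or a false replicability claim is at most $\alpha$. If the teams select confidence intervals (CIs) of level $1-\alpha/2$, then the false coverage rate (FCR) is at most $\alpha$.

Applied to $K$ subgroups, their argument gives each subgroup $\alpha/K$, so a stronger replicability claim must pass a stricter test. Roy et al.\ describe two designs with $K$ teams. In the first, which we call the \emph{own-subgroup design}, team $k$ explores only subgroup $k$. Each subgroup then receives $K-1$ proposals, which have to be unified. In the second, the \emph{leave-one-out design}, team $k$ explores every subgroup except $k$. They report little gain in power from a naive unification, and pose the organization of more than two teams as an open question.

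\subsection{Sharp Levels for Any Number of Teams}

We answer this question as far as significance levels are concerned.
\begin{itemize}
\item[\textbf{--}] In the own-subgroup design, the level $\alpha/K$ can be raised to $(K-1)\alpha/K$ for replicability claims, without any agreement among the teams. With three or more teams, a plan on which enough of them agree can be run at level $\alpha$, as if it had been registered in advance (Theorem~\ref{valid}).
\item[\textbf{--}] These rules are nearly optimal. For every design, we characterize the valid unification rules up to a factor that is below $1.055$ when $\alpha=0.05$ (Theorem~\ref{complete}).
\item[\textbf{--}] We find the exact largest level for an agreed testing order in the two team design and in both designs above (Theorem~\ref{agree}). At $\alpha=0.05$ it is $0.0257$ with two teams. With three teams it is $0.05$ in the own-subgroup design and $0.0173$ in the leave-one-out design.
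\item[\textbf{--}] We find the exact worst-case FCR in the own-subgroup design (Theorem~\ref{fcr}). It improves the bound of Roy et al.\ already for two teams, and it tends to the nominal non-coverage probability as $K$ grows.
\end{itemize}

\S~\ref{method} describes the procedure and \S~\ref{lit} reviews earlier work. \S~\ref{optimal} gives the optimality results, and \S~\ref{compare} compares the resulting levels with existing ones. \S~\ref{effect} treats effect sizes and \S~\ref{disc} is a discussion. All proofs are in the Supplementary Material (SM) at the end.

\section{Many Team Cross-Screening}\label{method}

This section uses the own-subgroup design with $K\ge2$ and $0<\alpha<1$.

\medskip\noindent\textbf{Step 1 - Pre-Analysis Discussion:} The researchers split the data into independent parts $D_1,\dots,D_K$ and form $K$ teams. All probabilities are conditional on what is shared at this stage and on any external randomness the teams use. Outcomes $j$ range over a countably infinite set, so they need not be listed in advance. Let $H_{ij}$ be the null hypothesis for outcome $j$ in subgroup $i$. A \emph{state} $I$ is a set of pairs $(i,j)$, and the true state $I_0$ consists of the pairs for which $H_{ij}$ holds.

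There is a countable collection of \emph{tests}. A test $c$ has a subgroup $s(c)$, a set $h(c)$ of pairs in that subgroup, and a $p$-value $P_c$ computed from $D_{s(c)}$. It is \emph{allowed} under $I$ if $h(c)\subseteq I$. We assume that $\Pr(P_c\le x)\le x$ for all $x\ge0$ whenever $c$ is allowed under $I_0$. Dependence within a subgroup is unrestricted.

\medskip\noindent\textbf{Step 2 - Exploratory Data Analysis:} Team $k$ explores $D_k$ in any way it likes and submits a \emph{plan} $w^k$. For each state $I$, a plan puts nonnegative weights $w_c(I)$, with sum at most one, on finitely many tests allowed under $I$. A plan may include tests in the team's own subgroup.

\medskip\noindent\textbf{Step 3 - Unification and Confirmatory Data Analysis:} For each state, the weights are converted into thresholds $\theta_c$ by a rule fixed in Step 1. We suppress $I$ and write $i=s(c)$. The \emph{pooled rule} is
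\begin{equation}\label{pooled}
\theta_c=\frac{\alpha}{K}\sum_{k\ne i}w^k_c .
\end{equation}
For $K\ge3$, fix an integer $r$ with $K/2<r<K$, and let $u^{(r)}_{ic}$ be the $r$th largest of the weights $w^k_c$, $k\ne i$. The \emph{majority rule} is
\begin{equation}\label{majority}
\theta_c=\frac{\alpha\,u^{(r)}_{ic}}{\min\bigl\{K/r,\ \sum_{c'}u^{(r-1)}_{ic'}\bigr\}},
\end{equation}
where the sum runs over the tests in all subgroups and $0/0=0$. The state $I$ is \emph{discarded} if $P_c\le\theta_c(I)$ for some $c$ with $\theta_c(I)>0$. To \emph{run a plan $w$ at level $q$} means to use the thresholds $qw_c(I)$.

\medskip\noindent\textbf{Step 4 - Reporting Findings:} A claim is reported if it holds in every state that was not discarded. Claims may concern single hypotheses $H_{ij}$, global nulls, or the number of subgroups in which an outcome is affected. We call an outcome \emph{replicable} if it is affected in all $K$ subgroups. The FWER, taken over all claims at once, is the probability that $I_0$ is discarded.

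\begin{theorem}\label{valid}
The pooled rule, the majority rule, and any fixed weighted average of their thresholds have FWER at most $\alpha$, whatever the teams do.

If $r$ teams other than team $i$ submit the same plan $w$, the majority rule gives $\theta_c\ge\alpha w_c$ for every test in subgroup $i$. Hence, if $r+1$ teams submit $w$, it reports every claim obtained by running $w$ at level $\alpha$.
\end{theorem}

For $K=2$ the pooled rule contains two team cross-screening. Suppose a team proposes any procedure with FWER at most $\alpha/2$ for the other subgroup. Under $I$, let it put weight one on the test whose $p$-value is $\alpha/2$ if the procedure rejects a member of $I$, and $1$ otherwise. Step 4 then returns the findings of Roy et al.

Another simple plan is an \emph{ordered list} of finitely many outcomes, with a $p$-value $P_{ij}$ for each in each subgroup. Under $I$, find the first listed outcome $j$ that has a pair in $I$, and put weight one on the test of $H_{ij}$ for the smallest $i$ with $(i,j)\in I$. Run at level $q$, this plan declares the listed outcomes replicable, in order, for as long as $\max_iP_{ij}\le q$.

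The majority rule does not need exact agreement. Take $K=3$, and suppose that the two teams $k,l\ne i$ give weights that sum to one and are at total variation distance $\delta$. Then \eqref{majority} becomes
\[
\theta_c=\alpha\,\frac{\min(w^k_c,w^l_c)}{1+\min(\delta,1/2)} .
\]
The divisor moves continuously from $1$ to $3/2$ as the plans move apart.

\section{Literature Review}\label{lit}

\noindent\textbf{Dividing the level among subgroups}: The two-part FWER argument is due to \citet{bh18} and \citet{zhao}, and \citet{roy} combined it with free exploration. Data turnover \citep{bek24} needs only one team. Its three-subgroup version \citep{bek26} bounds the number of affected subgroups, in the sense of \citet{pc}, and uses $\alpha/3$ in each. For the false discovery rate, \citet{tranleung} learn weights from the other studies. To claim replicability in all $K$ studies, they recommend giving each a share $1/K$ of the level.

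\medskip\noindent\textbf{Prespecified filters}: AdaFilter \citep{wang} and its refinements \citep{tran} do not divide the level in this way. They screen a fixed family of hypotheses by a fixed function of the $p$-values, so they do not cover exploration by people.

\medskip\noindent\textbf{Ideas we borrow}: Step 4 is the partitioning principle \citep{finner}, and learning weights from independent folds is cross-weighting \citep{ihw}. Making each share independent of its recipient's report is impartial division \citep{declippel}. That a lone dissenter can be overruled once there are three agents is familiar from \citet{maskin}. In the proofs we use a parity strategy of the kind found in hat guessing games \citep{butler} and the random minimum of \citet{broder}. We also adapt the signed matrix of \citet{huang}, in the anticommuting form discussed by \citet{mathews}.

\section{The Largest Attainable Levels}\label{optimal}

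We now allow any number $T$ of teams, each exploring any set of subgroups. Let $B_i$ be the set of teams that have \emph{not} explored subgroup $i$, and assume that it is nonempty. Three numbers describe the design:
\begin{itemize}
\item[\textbf{--}] $\nu$ is the largest number of subgroups whose sets $B_i$ are pairwise disjoint.
\item[\textbf{--}] $\tau$ is the size of the smallest set of teams that meets every $B_i$.
\item[\textbf{--}] $\nu^*$ is the minimum of $\sum_t\beta_t$ over $\beta\ge0$ with $\sum_{t\in B_i}\beta_t\ge1$ for all $i$.
\end{itemize}
These are the matching, covering and fractional matching numbers of the sets $B_i$, and $\nu\le\nu^*\le\tau$. All three equal $2$ in the two team design and $K$ in the leave-one-out design. In the own-subgroup design with $K\ge3$, we have $\nu=1$ and $\nu^*=K/(K-1)$.

\subsection{When the Teams May Disagree}

A \emph{rule} maps the teams' weights at each state to thresholds for the allowed tests. It is \emph{valid} if its FWER is at most $\alpha$ for all team behaviors and all distributions satisfying Step 1. It is \emph{blind} if $\theta_c$ depends only on the weights of the teams in $B_{s(c)}$.

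\begin{theorem}\label{complete}
Every blind rule whose thresholds at each state sum to at most $\alpha$ is valid. Conversely, let $\alpha<1/e$, and let $\lambda\in(\alpha,1)$ solve $\lambda e^{-\lambda}=\alpha$. The thresholds of any valid rule are bounded above by those of a blind rule whose thresholds at each state sum to at most $\lambda$.
\end{theorem}

For $\alpha=0.05$ we have $\lambda=0.0527$. Little can therefore be gained by letting a team influence the tests on data it has seen.

\begin{corollary}\label{cor}
Let $\alpha<1/e$.
\begin{enumerate}
\item[(a)] Some valid rule always has $\theta_c\ge\gamma\min_{t\in B_{s(c)}}w^t_c$ with $\gamma=\alpha/\nu^*$. No valid rule has this property with $\gamma>\lambda/\nu^*$.
\item[(b)] In the own-subgroup design, suppose that a valid rule gives threshold at least $a$ to any test on which all teams put weight one. Suppose also that it gives at least $b$ to any test on which one team from another subgroup puts weight one. Then $a+b\le\lambda$ and $b\le\lambda/K$.
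\end{enumerate}
\end{corollary}

The pooled rule attains $\gamma=\alpha/\nu^*$ in the own-subgroup design. It has $(a,b)=((K-1)\alpha/K,\alpha/K)$, while the majority rule has $(a,b)=(\alpha,0)$. Up to the factor $\lambda/\alpha$, their weighted averages trace the whole trade-off between rewarding agreement and protecting an idea that only one team had.

\subsection{When the Teams Agree}

Here we allow procedures of any form. Let $q^*$ be the supremum of the levels $q$ for which some procedure has two properties. First, its probability of a false replicability claim is at most $\alpha$ for all team behaviors and distributions. Second, whenever all teams submit the same ordered list, it declares replicable every outcome that the list declares at level $q$.

\begin{theorem}\label{agree}
Let $\alpha<1/2$. For every design,
\begin{equation}\label{qstar}
\frac{\alpha}{\nu-(\nu-1)\alpha}\ \le\ q^*\ \le\ \frac{1-(1-2\alpha)^{1/\nu}}{2}.
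\end{equation}
The upper bound is attained if $\nu=1$ or $\nu=\tau$. The lower bound is valid for arbitrary plans: running a unanimous plan at that level, and otherwise reporting nothing, has FWER at most $\alpha$.
\end{theorem}

The exact cases include the two team, own-subgroup and leave-one-out designs. For every design, the two bounds differ by less than $0.1\%$ when $\alpha=0.05$. In particular, the full level $\alpha$ is available at agreement if and only if $\nu=1$, that is, if and only if every two subgroups are both unseen by some one team.

\section{Comparison of Results to Existing Approaches}\label{compare}

Return to the own-subgroup design. Suppose team $k$ gives weights $v^k_j$ with $\sum_jv^k_j\le1$ to finitely many outcomes, and that all teams use the same $p$-value $P_{ij}$ for $H_{ij}$. Giving each subgroup $\alpha/K$, shared among the other $K-1$ teams, leads to the Bonferroni threshold
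\[
\frac{\alpha}{K(K-1)}\sum_{k\ne i}v^k_j .
\]
Throughout this section, a threshold of zero rejects nothing.

If the aim is replicability, let each team put $v^k_j$ on the first pair of outcome $j$ in the state. The pooled rule then declares $j$ replicable when
\[
P_{ij}\le\frac{\alpha}{K}\sum_{k\ne i}v^k_j\qquad\text{for all }i .
\]
Every threshold is $K-1$ times the Bonferroni threshold.

If findings in single subgroups are also wanted, let $N_j=\{i:(i,j)\in I\}$, and let team $k$ divide $v^k_j$ equally over $N_j\setminus\{k\}$. The pooled threshold for $i\in N_j$ is
\[
\frac{\alpha}{K}\sum_{k\ne i}\frac{v^k_j}{|N_j\setminus\{k\}|}.
\]
This is never below the Bonferroni threshold, and it increases as $N_j$ shrinks. One may therefore start with $N_j=\{1,\dots,K\}$, reject, remove the rejected subgroups and repeat. Any state containing a rejected pair is discarded, by the test of the first such pair to be rejected.

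If three teams all name the same single outcome, the successive levels of this procedure are $\alpha/3$, $\alpha/2$ and $2\alpha/3$. Under the majority rule, with the weight divided over all of $N_j$, they are $\alpha/3$, $\alpha/2$ and $\alpha$, as in \citet{holm}.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
Design & Bonferroni, $\alpha/K$ & Guaranteed, $\alpha/\nu^*$ & Agreement, $q^*$\\
\hline
Two teams & 0.0250 & 0.0250 & 0.0257\\
Own-subgroup, $K=3$ & 0.0167 & 0.0333 & 0.0500\\
Own-subgroup, $K=4$ & 0.0125 & 0.0375 & 0.0500\\
Leave-one-out, $K=3$ & 0.0167 & 0.0167 & 0.0173\\
Leave-one-out, $K=4$ & 0.0125 & 0.0125 & 0.0130\\
\hline
\end{tabular}
\caption{Levels in each subgroup for replicability claims at $\alpha=0.05$.}\label{tab}
\end{table}

Table~\ref{tab} compares the designs. As an illustration, suppose that three teams are certain to choose an outcome whose one-sided $z$-statistic has mean $2.5$ in each subgroup. The probability of declaring it replicable is $0.27$ with Bonferroni, $0.42$ with the pooled rule and $0.52$ with the majority rule.

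\section{Many Team Cross-Screening for Effect Sizes}\label{effect}

In the own-subgroup design, let team $k$ select a finite set $S_k$ of outcomes. We report a CI for outcome $j$ in subgroup $i$ whenever some team other than $i$ selected $j$. Each CI for subgroup $i$ is assumed to have at least its nominal coverage given $D_{-i}$, the data outside that subgroup. If $R$ intervals are reported and $V$ of them fail to cover, the FCR is $\E\{V/\max(R,1)\}$ \citep{by}. The argument of Roy et al.\ bounds the FCR of $1-q$ intervals by $Kq$.

\begin{theorem}\label{fcr}
Let $K\ge2$ and $0<q<1$.
\begin{enumerate}
\item[(a)] If all intervals have level $1-q$, the supremum of the FCR over all selection rules and distributions is
\[
\frac{Kq-q^K}{K-1}.
\]
\item[(b)] In subgroup $i$, use level $1-\alpha$ for outcomes selected by at least two other teams, and level $1-(K-1)\alpha/K$ for outcomes selected by exactly one other team. Then the FCR is at most $\alpha$.
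\end{enumerate}
\end{theorem}

For two teams, (a) replaces $2q$ by the sharp value $2q-q^2$. For three teams and $\alpha=0.05$, intervals of level $96.7\%$ suffice in place of $98.3\%$. By (b), ordinary $95\%$ intervals suffice wherever two other teams made the same selection. The leave-one-out design has no comparable gain, since its FCR can approach $1-(1-q)^K$ (\S~D of the SM).

\section{Discussion}\label{disc}

Halving the level is essentially unavoidable with two teams, but a third team exploring a third subgroup removes the need for it. The pooled rule suits studies in which a single team's idea should get a hearing. The majority rule suits studies in which the teams are likely to converge. It rewards agreement on identical tests, so Step 1 should include a default test for each foreseeable outcome. Teams can also explore more than one subgroup: if each subgroup is explored by fewer than half of the teams, then $\nu=1$.

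Our optimality results concern levels under worst-case exploration. They do not say which design produces better plans, and leave-one-out teams have more data to explore. Our tests use one subgroup at a time. Two numerical gaps also remain. Theorem~\ref{complete} leaves the factor $\lambda/\alpha$. We have not determined $q^*$ exactly when $1<\nu<\tau$, nor its analogue for general weighted plans when $\nu\ge2$; in both cases \eqref{qstar} gives bounds.

\bigskip
\begin{center}{\large\bf Supplementary Material}\end{center}

\subsection*{A\quad Proof of Theorem~\ref{valid}}

All weights and thresholds are evaluated at $I_0$. For a blind rule, $\theta_c$ is independent of $P_c$. Therefore
\begin{equation}\label{basic}
\Pr(I_0\text{ is discarded})\le\sum_c\Pr(P_c\le\theta_c)\le\E\sum_c\theta_c ,
\end{equation}
with sums over the allowed tests. This proves the first assertion of Theorem~\ref{complete}. Rules \eqref{pooled} and \eqref{majority} are blind, so it suffices to show that their thresholds sum to at most $\alpha$. The same then holds for their averages.

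For the pooled rule, $\sum_c\theta_c\le(\alpha/K)\sum_k\sum_cw^k_c\le\alpha$.

For the majority rule, let $m_c$ be the $r$th largest of all $K$ weights of $c$, and let $m=\sum_cm_c$. For every $i$,
\[
u^{(r)}_{ic}\le m_c\le u^{(r-1)}_{ic},\qquad rm_c\le\sum_kw^k_c .
\]
So every denominator in \eqref{majority} is at least $m$, and the numerator for $c$ is at most $\alpha m_c$. The thresholds sum to at most $\alpha$.

Now fix any state, and suppose that $r$ teams other than $i$ submit $w$. Then $u^{(r)}_{ic}\ge w_c$. Apart from team $i$, only $K-1-r\le r-2$ teams remain, so $u^{(r-1)}_{ic'}\le w_{c'}$ for every $c'$. The denominator is thus at most one, and $\theta_c\ge\alpha w_c$. If $r+1$ teams submit $w$, this applies to every $i$. Larger thresholds discard more states and so yield more claims. \qed

\subsection*{B\quad Proofs of Theorem~\ref{complete} and Corollary~\ref{cor}}

Fix a valid rule and a state $I$. For a profile $w=(w^1,\dots,w^T)$ of weight vectors, let $\bar\theta_c(w)$ be the supremum of $\theta_c$ over the profiles that agree with $w$ on $B_{s(c)}$. The rule $\bar\theta$ is blind and $\bar\theta\ge\theta$.

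Suppose that $\sum_c\bar\theta_c(w)>\lambda$ for some $w$. Choose finitely many tests and numbers $0<y_c<\bar\theta_c(w)$ whose sum $Y$ lies in $(\lambda,1)$. For each chosen test, take a profile $w^{[c]}$ that agrees with $w$ on $B_{s(c)}$ and has $\theta_c(w^{[c]})>y_c$.

Let $I$ be true and let each $D_i$ be uniform on a circle of length one. Take the chosen $p$-values in subgroup $i$ to be rotations of $D_i$, arranged so that their events $E_c=\{P_c\le y_c\}$ are disjoint. A team that sees exactly one of these events occur, say $E_c$, submits its component of $w^{[c]}$. Otherwise it submits its component of $w$.

If exactly one event $E_c$ occurs in the whole study, the submitted profile is $w^{[c]}$, and $I$ is discarded. Write $Y_i$ for the sum of the $y_c$ in subgroup $i$. The probability that exactly one event occurs is
\[
\prod_i(1-Y_i)\sum_i\frac{Y_i}{1-Y_i}\ \ge\ Y\prod_i(1-Y_i)^{1-Y_i/Y}\ \ge\ Y\prod_i(1-Y_i)^{1-Y_i}\ \ge\ Ye^{-Y}>\alpha .
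\]
The three weak inequalities use, in turn, the arithmetic--geometric mean inequality with weights $Y_i/Y$, the bound $Y<1$, and $(1-y)\log(1-y)\ge-y$. This contradicts validity and proves Theorem~\ref{complete}.

For Corollary~\ref{cor}, take a state that allows a test $c_i$ in each subgroup $i$.

(a) Let $\beta$ attain $\nu^*$. The rule $\theta_c=(\alpha/\nu^*)\sum_{t\in B_{s(c)}}\beta_tw^t_c$ is blind, sums to at most $\alpha$, and has the stated property. For the converse, linear programming duality gives $z\ge0$ with $\sum_iz_i=\nu^*$ and $\sum_{i:\,t\in B_i}z_i\le1$ for every $t$. Let team $t$ put weight $z_i$ on $c_i$ whenever $t\in B_i$. Then $\gamma\nu^*\le\sum_i\theta_{c_i}\le\lambda$.

(b) Let team $1$ put weight one on $c_2$, and let all other teams put weight one on $c_1$. Then $\bar\theta_{c_1}\ge a$ and $\bar\theta_{c_2}\ge b$, so $a+b\le\lambda$. If instead team $k$ puts weight one on $c_{k+1}$, cyclically, we obtain $Kb\le\lambda$. \qed

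\subsection*{C\quad Proof of Theorem~\ref{agree}}

\noindent\textbf{The lower bound.} Work at $I_0$. Set $\theta_c=qw_c$ if all teams in $B_{s(c)}$ submit the same weight vector $w$, and set $\theta_c=0$ otherwise. This rule is blind. Subgroups with different common vectors have disjoint sets $B_i$. So at most $\nu$ vectors are in use, and $\sum_c\theta_c\le\nu q$. On the event $U$ that all teams submit the same vector, $\sum_c\theta_c\le q$.

Let $\varepsilon$ be the FWER of the procedure that runs only unanimous plans, at level $q$. An error requires both $U$ and the discarding of $I_0$ by $\theta$. Hence $\varepsilon\le\Pr(U)$, and \eqref{basic} gives
\[
\varepsilon\le\nu q-(\nu-1)q\Pr(U)\le\nu q-(\nu-1)q\varepsilon .
\]
Thus $\varepsilon\le\nu q/\{1+(\nu-1)q\}$, which equals $\alpha$ at the lower bound in \eqref{qstar}.

\medskip\noindent\textbf{The upper bound.} The second property in the definition of $q^*$ persists when $q$ is lowered, so we may assume $q\le1/2$. Number the subgroups so that $B_1,\dots,B_\nu$ are disjoint. For $j\le\nu$, let outcome $j$ be null in subgroup $j$ only, with $P_{jj}$ uniform and $P_{ij}=0$ for $i\ne j$. Put $x_j=\ind\{P_{jj}\le q\}$.

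Each team sees all but at most one of these $\nu$ bits. If it misses one, it fills that bit in so that the sum is odd. It then lists only the first outcome whose bit is one, or outcome $1$ if there is none. When the true sum is odd, all teams list the same outcome $j$, and $\max_iP_{ij}\le q$. A false replicability claim therefore has probability at least
\[
\Pr\Bigl(\sum_jx_j\text{ is odd}\Bigr)=\frac{1-(1-2q)^\nu}{2}.
\]
This gives the upper bound in \eqref{qstar}.

The two bounds coincide when $\nu=1$. At $\alpha=0.05$, the reciprocal of the lower bound is $19\nu+1$. Since $1/(1-e^{-x})\ge1/x+1/2$ for $x>0$, the reciprocal of the upper bound is at least $18.982\nu+1$. Their ratio is below $1.001$.

\medskip\noindent\textbf{Attainment when $\nu=\tau$.} We need a combinatorial lemma. Write $[n]=\{1,\dots,n\}$.

\begin{lemma}\label{grid}
Let $1\le d\le n/2$ and $A_1,\dots,A_L\subseteq[n]^\tau$. Suppose that points in different sets differ in at least two coordinates, and that each set has a coordinate in which its points take at most $d$ values. Then
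\[
\sum_l|A_l|\le\frac{n^\tau-(n-2d)^\tau}{2}.
\]
\end{lemma}

\begin{proof}
Call $x\in[n]^\tau$ odd if an odd number of its coordinates lie in $[d]$, and even otherwise. The right side is the number of odd points. We construct linearly independent vectors, one for each point of $\bigcup_lA_l$, in a space of that dimension.

For real $d\times(n-d)$ matrices $M_1,\dots,M_\tau$ to be chosen, define
\[
J=\begin{pmatrix}-\mathrm{Id}_d&0\\0&\mathrm{Id}_{n-d}\end{pmatrix},\qquad
X_k=\begin{pmatrix}0&M_k\\M_k^{\top}&0\end{pmatrix},\qquad
\Gamma=\sum_{k=1}^\tau J^{\otimes(k-1)}\otimes X_k\otimes\mathrm{Id}_n^{\otimes(\tau-k)} .
\]
Since $JX_k=-X_kJ$, the summands of $\Gamma$ anticommute, and
\[
\Gamma^2=\sum_k\mathrm{Id}_n^{\otimes(k-1)}\otimes X_k^2\otimes\mathrm{Id}_n^{\otimes(\tau-k)} .
\]
So the $(x,y)$ entries of both $\Gamma$ and $\Gamma^2$ vanish if $x$ and $y$ differ in two or more coordinates.

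Let $e_x$ be the standard basis vectors. Put $v_x=e_x$ for odd $x$ and $v_x=\Gamma e_x$ for even $x$. As $\Gamma$ reverses parity, every $v_x$ lies in the span of the odd basis vectors. As $\Gamma$ is symmetric, $\langle v_x,v_y\rangle$ is the $(x,y)$ entry of the identity, of $\Gamma$ or of $\Gamma^2$. Vectors from different sets $A_l$ are therefore orthogonal.

It remains to choose the matrices so that, for every $k$ and every $F\subseteq[n]$ of size $d$, the vectors $\{v_x:x_k\in F\}$ are linearly independent. For given $k$ and $F$, their Gram determinant is a polynomial in the entries of $M_1,\dots,M_\tau$. We show that it is not the zero polynomial.

There is an injection $\sigma$ on $F$ that sends $F\setminus[d]$ into $[d]\setminus F$ and sends $F\cap[d]$ into $[n]\setminus(F\cup[d])$. Indeed, the first two sets have equal size, and the last has size $n-2d+|F\cap[d]|\ge|F\cap[d]|$. Let $X_k$ be the adjacency matrix of the matching $\{\{a,\sigma(a)\}:a\in F\}$, which has the required block form. Set the other matrices $X_{k'}$ to zero. For even $x$ with $x_k\in F$ we then have $v_x=\pm e_{x'}$, where $x'$ is $x$ with $x_k$ replaced by $\sigma(x_k)\notin F$. So the vectors $\{v_x:x_k\in F\}$ are distinct basis vectors up to sign, and the determinant is nonzero.

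Finitely many nonzero real polynomials have a common point at which none vanishes. At such a point, the vectors from each $A_l$ are independent. By orthogonality, so are the vectors from their union.
\end{proof}

We now show that running a unanimous ordered list at level $q<1/2$ has FWER at most $\{1-(1-2q)^\tau\}/2$. This gives attainment when $\nu=\tau$.

Number the teams so that teams $1,\dots,\tau$ meet every $B_i$. Assign each subgroup to one of these teams that has not explored it, and let $Z_k$ be the data assigned to team $k$. The $Z_k$ are independent, and the list of team $k$ does not depend on $Z_k$.

Under $I_0$, a list $\pi$ puts weight on at most one test. Ignore the lists with no such test. For the others, let $F_\pi$ be the event that this test has $p$-value at most $q$. It has probability at most $q$ and depends on a single $Z_{k(\pi)}$. Let $A_\pi$ be the event that $F_\pi$ occurs and that teams $1,\dots,\tau$ all submit $\pi$. The FWER is at most $\sum_\pi\Pr(A_\pi)$. There are countably many lists, so it suffices to bound every finite partial sum.

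Draw $n$ independent copies $Z_{k,1},\dots,Z_{k,n}$ of each $Z_k$, and put
\[
A^n_\pi=\{x\in[n]^\tau:(Z_{1,x_1},\dots,Z_{\tau,x_\tau})\in A_\pi\}.
\]
Then $\E|A^n_\pi|=n^\tau\Pr(A_\pi)$. Changing coordinate $k$ alone leaves the list of team $k$ unchanged, so points in different sets $A^n_\pi$ differ in at least two coordinates.

Fix $q'\in(q,1/2)$ and let $d=\lceil q'n\rceil$. By the law of large numbers, with probability tending to one, each of our finitely many events $F_\pi$ holds for at most $d$ copies of $Z_{k(\pi)}$. Lemma~\ref{grid} then applies, and in any case $\sum_\pi|A^n_\pi|\le n^\tau$. Taking expectations,
\[
\sum_\pi\Pr(A_\pi)\le\frac{1-(1-2d/n)^\tau}{2}+o(1).
\]
Let $n\to\infty$ and then $q'\downarrow q$. \qed

\subsection*{D\quad Proof of Theorem~\ref{fcr}}

\noindent\textbf{The upper bound in (a).} Let $G_k=\{(i,j):i\ne k,\ j\in S_k\}$. The reported pairs form $G=\bigcup_kG_k$, and $R=|G|$. Let $n_i$ be the number of intervals in subgroup $i$, and let $f_i$ be the fraction of them that fail, with $f_i=0$ if $n_i=0$. Then $0\le f_i\le1$ and $\E(f_i\mid D_{-i})\le q$.

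Give all pairs independent uniform marks, independently of the data. Let $g_k$ be the smallest mark in $G_k$, with $g_k=\infty$ if $G_k$ is empty. Define a random index $W$ as follows. If $G$ is empty, set $W=1$. Otherwise let $(l,j)$ be the pair in $G$ with the smallest mark. If it belongs to exactly one $G_k$, set $W=k$. If it belongs to more than one, set $W=l$.

We first claim that, when $R>0$,
\begin{equation}\label{share}
\Pr(W\ne i\mid D_1,\dots,D_K)=(K-1)n_i/R .
\end{equation}
The smallest mark falls uniformly on $G$. An outcome selected by team $k$ alone has $K-1$ pairs, all giving $W=k$, and it counts in $n_i$ exactly when $i\ne k$. An outcome selected by several teams counts in every $n_i$, and its $K$ pairs give each value of $W$ once. (If exactly two teams $k,k'$ selected it, the pair in subgroup $k$ gives $k'$, and conversely.) In both cases, the number of its pairs giving $W\ne i$ is $K-1$ times its contribution to $n_i$. This proves \eqref{share}, and hence
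\begin{equation}\label{fcrid}
\mathrm{FCR}=\frac1{K-1}\sum_i\E\bigl(f_i\ind\{W\ne i\}\bigr).
\end{equation}

Next fix the marks and $D_{-i}$, and put $t=\min_{k\ne i}g_k$. We claim that $\{W\ne i\}$ is either empty or equal to $\{g_i\ge t\}$. If $g_i<t$, then $W=i$. Suppose that $g_i\ge t$. If $t=\infty$, then $W=1$. Otherwise the smallest pair $(l,j)$ is the one with mark $t$, which lies in some $G_k$ with $k\ne i$. If $l\ne i$, both branches of the definition give $W\ne i$. If $l=i$, the pair cannot lie in $G_i$, so $W$ is determined by the other teams. In each case, whether $W=i$ is constant on $\{g_i\ge t\}$, which proves the claim.

Given the marks, $g_1,\dots,g_K$ are independent. Randomized probability integral transforms give independent uniform variables $U_1,\dots,U_K$, with $g_i$ a nonincreasing function of $U_i$ and with $U_i$ independent of $D_{-i}$. Put $p_i=\Pr(W\ne i\mid\text{marks},D_{-i})$. By the claim, $\{W\ne i\}=\{U_i\le p_i\}$ almost surely. Therefore
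\[
\E\bigl(f_i\ind\{W\ne i\}\mid\text{marks},D_{-i}\bigr)\le\min(q,p_i)=\Pr(W\ne i,\ U_i\le q\mid\text{marks},D_{-i}).
\]
Let $N=\sum_i\ind\{U_i\le q\}$, which is binomial with parameters $K$ and $q$. Only $K-1$ indices differ from $W$, so \eqref{fcrid} gives
\[
(K-1)\,\mathrm{FCR}\le\E\min(N,K-1)=Kq-q^K .
\]

\medskip\noindent\textbf{Sharpness in (a).} Let each $D_i$ be uniform on $[0,1]$, and let all intervals in subgroup $i$ fail exactly when $D_i\le q$. Team $k$ selects $M^{\lceil LD_k\rceil}$ outcomes from a pool reserved for it. Let the integers $M$ and then $L$ tend to infinity. The team with the largest $D_k$ accounts for a fraction of the intervals tending to one, and its intervals are spread equally over the other $K-1$ subgroups. So $V/R$ tends almost surely to $\min(N,K-1)/(K-1)$, where now $N=\sum_i\ind\{D_i\le q\}$. Bounded convergence gives the stated value.

\medskip\noindent\textbf{Part (b).} Fix $i$ and condition on $D_{-i}$. Suppose that $a$ outcomes were selected by exactly one other team, and $b$ by at least two. Whatever team $i$ selects, $R\ge R_i:=(K-1)a+Kb$. The number $V_i$ of failures in subgroup $i$ has conditional mean at most
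\[
a(K-1)\alpha/K+b\alpha=\alpha R_i/K .
\]
Thus $\E\{V_i/\max(R,1)\}\le\alpha/K$. Summing over $i$ completes the proof. \qed

\medskip\noindent\textbf{The leave-one-out design.} Use the same data and failures as in the sharpness example. If team $i$ sees $N_i$ failing subgroups, let it select $M^{K-N_i}$ outcomes for subgroup $i$. Each failing subgroup then has $M$ times as many intervals as each subgroup that does not fail. As $M\to\infty$, the FCR tends to $\Pr(N\ge1)=1-(1-q)^K$.

\end{document}
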